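# Probabilistic Efficiency and Polynomial-Time Estimation of Logical Error Rates of Surface Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below threshold, the logical error rate of a surface code is exponentially small in the code distance, so crude Monte Carlo needs exponential time to estimate it. The rare-event methods used in its place have no polynomial bound on their cost. We give a fully polynomial randomized approximation scheme for the logical error rate of minimum-weight matching at any fixed noise level below a constant. It applies to every decoding graph of bounded degree with two boundaries, including planar surface codes with noisy measurements. The estimator is a splitting scheme designed for probabilistic efficiency, in the sense of Bai, Huang, Lam and Zhao, rather than for small variance. The main step shows that almost all failures occur along a single path on which interactions have logarithmic range.

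## 1. Introduction

The logical error rate of a quantum error-correcting code is the probability that the decoder chooses a wrong correction. It determines how large a code a quantum computation needs. For the surface code under minimum-weight matching, it decays exponentially in the code distance $L$ when the noise is below threshold (Dennis et al. 2002). Estimating it is therefore a problem in rare-event simulation, and crude Monte Carlo needs a sample size exponential in $L$.

Several methods are used instead. Counting paths gives upper bounds, and it gives the leading term as the noise tends to zero at fixed $L$ (Dennis et al. 2002, Fowler 2013, Beverland et al. 2019). At a fixed noise level, such counts can be wrong by a factor exponential in $L$. Bravyi and Vargo (2013) introduced a splitting method driven by a Metropolis chain on the failing configurations, which has since been extended to circuit noise (Mayer et al. 2025, Beverland et al. 2025). Its cost depends on a mixing time for which no polynomial bound is known. To our knowledge, it has remained open whether any algorithm approximates this logical error rate in polynomial time at a constant noise level.

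We show that one does, provided that the noise is below a constant depending only on the degree of the decoding graph. The algorithm achieves relative error $\varepsilon$ in time polynomial in the size of the graph and in $1/\varepsilon$. It needs no lattice structure or symmetry.

Our starting point is the *probabilistic efficiency* of Bai et al. (2021). They observed that an estimator need not be controlled on the whole rare event, nor through its variance. It is enough to control it on a part that carries almost all the probability, and to bound the chance that anything else affects the run.

We use this principle twice. We discard the failures in which distant errors interact, after proving that they form a negligible fraction of all failures. The remaining failures can be grown edge by edge along a path, and two labels, a position and a score, suffice to guide the growth. We then analyze the resulting particle system only on the likely event that no group of particles becomes too heavy. We never bound the variance of the full estimator.

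Three comments place this work among earlier results. First, the closest rigorous algorithms concern network reliability, both all-terminal (Karger 1999, Cen et al. 2025) and two-terminal (Feng et al. 2026). The latter covers erasure noise, under which a logical error is possible exactly when the erased edges join the two boundaries. Those events are monotone. Decoding failure is not, since an additional error can rescue the decoder.

Second, several of our tools are standard. We use fixed-effort splitting (L'Ecuyer et al. 2007; see also Aldous and Vazirani 1994), with a separate sample for each state as in Arenas et al. (2021). The score is a version of the complementary gap (Gidney et al. 2025). Clusters of errors appear in threshold proofs (Kovalev and Pryadko 2013), and cutting and pasting long connections is familiar from Ornstein–Zernike theory (Campanino and Ioffe 2002). What is new is the description of the noise *conditioned on failure*, and the polynomial bound that follows from it.

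Third, the result is a complexity bound. Our noise constant is far below the threshold, and the degree of the polynomial is large.

Section 2 sets up the problem, and Section 3 gives a motivating example. Section 4 proves a general criterion for splitting. Section 5 applies it to decoding, and Section 6 discusses extensions. The appendices contain the algorithm and the remaining proofs.

## 2. Problem Setting and Existing Framework

### 2.1. Matching Decoders and Logical Errors

Let $G$ be a connected loopless multigraph with $n$ edges and two *terminals* $s,t$. Edges represent elementary faults, terminals represent the two boundaries, and the other vertices represent parity checks. Write $d$ for graph distance and $L=d(s,t)$. The random set of faulty edges is $E$. We call its elements *errors* and the other edges *non-errors*.

**Assumption 1.** For an integer $D\ge2$ and a noise level $x\in(0,1)$:

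1. Every non-terminal vertex has degree at most $D$.
2. Each edge $e$ is an error independently, with a rational probability $p_e$ satisfying $x/D\le p_e/(1-p_e)\le x$.

Planar surface codes, rotated or not, satisfy this with $D=4$ under independent bit flips. They satisfy it with $D=6$ when measurements are also faulty at the same rate. It also covers bounded-degree graphlike circuit models with comparable fault probabilities.

For an edge set $Y$, let $\partial Y$ be its set of odd-degree vertices. The decoder sees the syndrome $\partial E\setminus\{s,t\}$ and returns a set $F$ of minimum cardinality with the same syndrome. Ties are broken by any fixed polynomial-time rule. A logical error is the event
$$\mathcal F=\{\partial(E\triangle F)=\{s,t\}\}.$$
Our goal is to estimate $p=P(\mathcal F)$.

### 2.2. The Complementary Gap and Crude Monte Carlo

Define the *weight* of an edge set by
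$$w_E(Y)=|Y|-2|Y\cap E|=|E\triangle Y|-|E|.$$
Let $m_0(E)$ and $m_1(E)$ be the minimum weights of sets with $\partial Y=\emptyset$ and $\partial Y=\{s,t\}$, respectively. The *gap* $\Delta(E)=m_1(E)-m_0(E)$ is the size of the best wrong correction minus that of the best right one. Hence
$$\{\Delta<0\}\subset\mathcal F\subset\{\Delta\le0\},\qquad |\Delta(E)-\Delta(E')|\le2|E\triangle E'|.\tag{1}$$

More generally, for an edge set $S$ put
$$\Delta_E(S)=\min_{\partial Y=\partial S}w_E(Y)-m_0(E)=w_E(S)+m_0(E\triangle S)-m_0(E).\tag{2}$$
Then $\Delta(E)=\Delta_E(\gamma)$ for every $s$–$t$ path $\gamma$, and
$$|\Delta_E(S)-\Delta_E(S')|\le|S\triangle S'|.\tag{3}$$
These quantities can be computed in polynomial time, since a smallest edge set with prescribed odd vertices can be (Edmonds and Johnson 1973).

Failure requires an $s$–$t$ path on which at least half the edges are errors. For small $x$ this gives $p\le 2n(2D\sqrt x)^L$. Conversely, if $\eta$ is a shortest $s$–$t$ path, then exactly one of $E$ and $E\triangle\eta$ fails. Therefore
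$$p\ge\tfrac12(x/D)^L.\tag{4}$$
So crude Monte Carlo runs in polynomial time when $L=O(\log n)$, but not for surface codes, where $L$ is a power of $n$.

## 3. A Motivating Example

Paths with a majority of errors play the role of dominating points. The classical approach would treat $\mathcal F$ as a union over these paths, as in Karp et al. (1989). The following example shows two obstacles.

**Example 1.** Let $G$ consist of $L$ links in series, with $L$ odd and two parallel edges in each link. Let $p_e=a$ be small. A link contains exactly one error with probability $q=2a(1-a)$, and the decoder fails exactly when most links do. Thus
$$p=\big(2\sqrt{q(1-q)}\big)^{L+o(L)}.$$
The union bound over the $2^L$ paths is $(4\sqrt{a(1-a)})^{L+o(L)}$, which exceeds $p$ by at least $2^{L/2+o(L)}$. Even the union itself is exponentially more likely than $\mathcal F$. Its probability is given by the formula for $p$ with $q$ replaced by $2a-a^2>q$.

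An estimator must therefore avoid counting a failure once for each path. It must also account for nearby errors that help the decoder. In the example both effects are confined to one link. In a general graph they can act over any distance, but we will show that under $P(\cdot\mid\mathcal F)$ they rarely act beyond distance $O(\log n)$.

## 4. Probabilistic Efficiency of Splitting

A *branching scheme* starts from one root particle. Each particle produces a random nonnegative reward and a random list of children, with a law depending only on its state. There are finitely many generations. The states of each generation are partitioned into *cells*, with $M$ cells in total. Let $\mu(c)$ be the expected number of particles in cell $c$. Let $h(\xi)$ be the expected total reward of a particle in state $\xi$ and all its descendants.

The *splitting estimator* with effort $N$ gives the root weight one and processes the generations in order. In each nonempty cell $c$, of total weight $W_c$, it draws $N$ particles independently with probabilities proportional to their weights. Each draw receives weight $W_c/N$ and independently produces a reward and children. The children inherit this weight. The output $\hat p$ is the weighted sum of all rewards.

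The next result is a splitting counterpart of Theorem 3 in Bai et al. (2021).

**Theorem 1 (A criterion for accuracy in probability).** *Assume that:*

1. *$(1-\varepsilon/2)p\le h(\mathrm{root})\le p$.*
2. *For every cell $c$, every state in $c$, and every possible reward $\omega$ and children $\xi_1,\xi_2,\dots$ of that state, $\mu(c)\big(\omega+\sum_ih(\xi_i)\big)\le Kp$.*

*If $N\ge2^{14}M^3K^2/\varepsilon^2$, then $P(|\hat p-p|>\varepsilon p)\le1/8$.*

*Proof of Theorem 1.* Let $Z_j$ be the weighted reward collected before generation $j$, plus the weighted sum of $h$ over generation $j$. Resampling preserves weighted sums in conditional expectation. Hence $Z_j$ is a martingale from $h(\mathrm{root})$ to $\hat p$, and $\mathbb EW_c=\mu(c)$.

By Markov's inequality, with probability at least $15/16$ every cell satisfies $W_c\le16M\mu(c)$. Stop the martingale at the first generation where this fails. Before that time, cell $c$ contributes $N$ conditionally independent terms to the next value, each between $0$ and $16MKp/N$. The stopped martingale therefore has variance at most $M(16MKp)^2/N$. By Chebyshev's inequality, it moves by more than $\varepsilon p/2$ with probability at most $1/16$. Condition 1 completes the proof. ∎

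Condition 1 lets us ignore a small part of the event. Condition 2 says that the best future available in a cell, combined with all ways of reaching that cell, is not much more likely than the event itself.

## 5. Probabilistically Efficient Estimation in the Low-Noise Regime

**Theorem 2 (Logical error rates can be approximated in polynomial time).** *For every $D$ there is $x_0>0$ such that the following holds for each fixed $x\le x_0$. Given an instance satisfying Assumption 1 and $\varepsilon,\alpha\in(0,1/2)$, a randomized algorithm returns $\hat p$ with*
$$P(|\hat p-p|>\varepsilon p)\le\alpha.$$
*Its expected running time is polynomial in the input length, $1/\varepsilon$ and $\log(1/\alpha)$. The polynomial depends on $D$, $x$ and the decoder's running time, but not otherwise on the graph.*

To describe the algorithm, we first identify the part of $\mathcal F$ that it estimates. Two edges are *adjacent* if they share a non-terminal vertex. Connected edge sets and their components are defined using this adjacency.

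**Definition 1 (Regular pair).** Let $\gamma$ be a path with no terminal as an inner vertex. The pair $(\gamma,E)$ is *$(\delta,\beta,R)$-regular* if:

- **(R1)** The ends of every subpath $I$ are at distance at least $(1-\delta)|I|-R$.
- **(R2)** Every subpath $I$ has at least $\beta|I|-R$ non-errors.
- **(R3)** Every subpath $I$ has at least $\beta|I|-R$ errors.
- **(R4)** Every connected set of at most $R/\delta$ edges has at most $R$ errors outside $\gamma$.

We also need to select one path for each configuration. Give the $i$th edge cost $2^{-i}$ if it is an error, and $1+2^{-i}$ otherwise. Any two vertices are then joined by a unique *lightest path*. It minimizes the number of non-errors, and its subpaths are also lightest paths. Let $\hat\gamma(E)$ be the lightest $s$–$t$ path, and put
$$\mathcal F_1=\mathcal F\cap\{(\hat\gamma(E),E)\text{ is }(\delta,\beta,R)\text{-regular}\}.$$

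The constants $\beta,\delta,x_0$ are chosen in this order, each small in terms of $D$ and its predecessors. We take $R=\Theta(\log(n/\varepsilon))$, with a constant depending on $D$ and $x$. We let $\rho$ be a large multiple of $R$ depending on $D$. By (4), we may assume that $L\ge C_1\log(n/\varepsilon)$ for any constant $C_1=C_1(D,x)$, since otherwise crude Monte Carlo suffices.

**Proposition 1 (Almost all failures are regular).** *With these choices, $P(\mathcal F\setminus\mathcal F_1)\le\varepsilon p/2$.*

The bound is relative to the exponentially small $p$, so a direct union bound cannot give it. The proof modifies irregular failures to obtain much more likely configurations.

For a path $I$, let $T(I)$ be the set of edges whose ends are both within distance $\rho$ of $I$. Let $T^\circ(I)$ consist of $I$ and those edges of $T(I)$ that have no end within distance $3\rho$ of an end of $I$. Write $E[I]=E\cap T^\circ(I)$.

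**Definition 2 (Validity and score).** A path $I$ is *valid* if $(I,E[I])$ is regular and $I$ is the lightest path between its ends for the error set $E[I]$. Its *score* is $\sigma(I)=\Delta_{E[I]}(I)$. A path with no edges is valid and has score zero.

Our branching scheme is as follows. A particle of generation $j$ is a valid path $\gamma$ with $j$ edges starting at $s$, together with the errors in $T(\gamma)$. Its cell is determined by $j$, its last vertex and its score. The root is the trivial path at $s$, with nothing revealed.

For each edge $e$ that extends $\gamma$ to a path, the particle samples the edges of $T(\gamma e)$ not yet revealed. If $\gamma e$ does not end at $t$, it becomes a child provided it is valid. If it ends at $t$, all remaining edges are sampled. The particle then earns reward one if $E\in\mathcal F_1$ and $\hat\gamma(E)=\gamma e$.

**Proposition 2 (Position and score suffice).** *This scheme has $h(\mathrm{root})=P(\mathcal F_1)$. It satisfies Condition 2 of Theorem 1 with $K=(n/\varepsilon)^{C}$, where $C=C(D,x)$.*

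*Proof of Theorem 2.* Propositions 1 and 2 verify the conditions of Theorem 1. There are $O(n^3)$ cells, so polynomial effort $N$ suffices.

Each particle takes polynomial time. Scores require matchings, and lightest paths require a shortest-path computation. Condition (R4) is checked by listing the $O(n(6D)^{R/\delta})$ relevant connected sets. All weights are rationals with polynomially many bits. The median of $O(\log(1/\alpha))$ independent runs has the required confidence. ∎

## 6. Future Work

### 6.1. Higher Noise and Lower Cost

We have not shown that the scheme is efficient up to the decoding threshold. Our proof needs small noise to dominate the number of paths and connected sets. The exponent in the running time also grows as $x\to0$, because an error of order $\log n$ in the score costs a factor $x^{-O(\log n)}$.

### 6.2. Other Codes and Decoders

Theorem 2 concerns two boundaries and minimum-cardinality corrections. The toric code would require growing a closed path. Matching with arbitrary real weights, and maximum-likelihood decoding, would require a replacement for the exact changes of the gap used in Lemma 3. We leave these cases open.

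## Appendix A. Algorithm

**Algorithm 1 (One run of the estimator).**

1. If $L<C_1\log(n/\varepsilon)$, return the crude Monte Carlo estimate from $O(\varepsilon^{-2}(D/x)^L)$ samples.
2. Create the root with weight one and set $\hat p=0$.
3. For $j=0,\dots,n-1$:
   - Group generation $j$ by last vertex and score.
   - From each group of total weight $W_c$, draw $N$ particles in proportion to weight, and give each weight $W_c/N$.
   - Extend each draw as in Section 5. Add its weighted reward to $\hat p$, and place its children in generation $j+1$.
4. Return $\hat p$.

## Appendix B. Proofs

Until Section B.5, the notation $O(\cdot)$ hides absolute constants. In Lemmas 1–5 the parameters $\delta,\beta,R$ are general, subject to the following conditions: $\beta$ and $\delta/\beta$ are sufficiently small in terms of $D$, $R\ge\log_2(12n)$, and $L\ge R/\delta$. The noise $x$ is sufficiently small in terms of $D$ and $\delta$. Put
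$$y=\sqrt x,\qquad A=4D^2.$$

There are at most $2nD^r$ paths with $r$ edges and no terminal as an inner vertex. There are at most $n(6D)^r$ connected sets of $r$ edges. The minimum $m_0(E)$ is attained by an edge-disjoint union of cycles of negative weight.

Given $(\gamma,E)$, write $\operatorname{off}(X)=|(X\cap E)\setminus\gamma|$. A depth-first traversal covers a connected set $X$ by at most $1+4\delta|X|/R$ connected sets of at most $R/\delta$ edges. Thus (R4) implies
$$\operatorname{off}(X)\le5\delta|X|+3R\tag{5}$$
whenever all but at most three components of $X$ contain an $s$–$t$ path. This covers every use of (5) below. Indeed, a path has at most three components, and a cycle is either connected or consists of two $s$–$t$ paths.

### B.1. Cycles of Small Weight

Call a cycle *weak* if its weight is at most one. A *chain* is a sequence of weak cycles in which two cycles share an edge exactly when they are consecutive.

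**Lemma 1.** *Let $(\gamma,E)$ satisfy (R1) and (R4).*

*(a) Let $I$ be a subpath. Consider weak cycles that each share an edge with $I$ and meet $\gamma$ only at vertices of $I$. Only $O(\delta|I|+R)$ non-errors of $I$ lie between two vertices of the same cycle. If the cycles are edge-disjoint, their total weight is at least $-O(\delta|I|+R)$.*

*(b) If (R2) also holds, with $5R$ in place of $R$, then every chain has $O(R/\beta)$ edges.*

*Proof of Lemma 1.* Let $I$ run from $u$ to $v$, and put $\phi=d(u,\cdot)$. An edge *crosses level $i$* if $\phi$ takes the values $i-1$ and $i$ at its ends. The path $I$ crosses each of the levels $1,\dots,\phi(v)$ an odd number of times. Call an edge of $I$ *straight* if it is the only edge of $I$ crossing one of these levels. By (R1), the number of other edges of $I$ is at most
$$\tfrac32(|I|-\phi(v))=O(\delta|I|+R).$$

For a cycle $C$, let $\ell(C)$ be the number of levels it crosses. Let $\nu(C)$ count those levels that have a straight edge which is a non-error. Let $b(C)$ count the errors of $C$ that are not straight edges. Then $|C|\ge2\ell(C)$ and $|C\cap E|\le\ell(C)-\nu(C)+b(C)$. Hence
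$$w_E(C)\ge2\nu(C)-2b(C).\tag{6}$$
In particular, $\nu(C)\le b(C)$ when $C$ is weak.

Take a family as in (a), or a chain meeting $\gamma$ only in $I$. Suppose each edge lies in at most two of its cycles, and let $X$ be its union with $I$. A weak cycle $C$ has at least $|C|/3$ errors, so
$$|X|\le|I|+6|X\cap E|\le7|I|+6\operatorname{off}(X).$$
By (5),
$$|X|=O(|I|+R),\qquad \sum_Cb(C)=O(\delta|I|+R).\tag{7}$$

For (a), equations (6) and (7) give the claim about edge-disjoint cycles. For the other claim, choose a minimal subfamily with the same union of real intervals $[\min_C\phi,\max_C\phi]$. Each real number lies in at most two of these intervals, so (7) applies. If a straight edge lies between two vertices of a cycle, that cycle crosses its level. So the number of such straight non-errors is at most $\sum\nu(C)\le\sum b(C)$, summed over the subfamily.

For (b), if the chain has no vertex on $\gamma$, its union $X$ satisfies $|X|\le6\operatorname{off}(X)$, so $|X|=O(R)$. Otherwise let $I$ be the smallest subpath containing all its vertices on $\gamma$. The chain joins the ends of $I$, so it crosses every level from $1$ to $\phi(v)$. Therefore $I$ has $O(\delta|I|+R)$ non-errors. Condition (R2) gives $|I|=O(R/\beta)$, and (7) finishes the proof. ∎

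### B.2. The Distribution of the Gap

For each $E$, fix a set $Y_1$ attaining $m_1(E)$ with as few edges as possible. Split it into an $s$–$t$ path $\gamma$, the *witness*, and edge-disjoint cycles. These cycles have negative weight, and their total weight is at least $m_0(E)$. Thus $w_E(\gamma)\le\Delta(E)$.

We compare configurations under an auxiliary probability measure:
$$Q(E)=Z^{-1}z^{\max(\Delta(E),0)}P(E),\qquad z=y/A,$$
where $Z$ is the normalizing constant. Suppose $E'$ is obtained by deleting $j$ errors, and $\Delta(E')\le\Delta(E)+k$ with $k\ge0$. Then
$$Q(E')\ge x^{-j}z^kQ(E).\tag{8}$$
Let $\mathcal G$ be the event that the witness satisfies (R1) and (R4).

**Lemma 2.** $Q(\mathcal G^c)\le3ne^{-R}$.

*Proof of Lemma 2.* Suppose (R1) fails on a subpath $I$ with $r$ edges and $j$ errors. Let $\eta$ be a shortest path between its ends, and put $a=r-|\eta|>\delta r+R$. Comparing $Y_1$ with $(Y_1\setminus I)\triangle\eta$ gives $w_E(I)\le|\eta|$, that is, $2j\ge a$.

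Delete the errors of $I$ to obtain $E'$. The same comparison gives $m_1(E')\le m_1(E)+2j-a$, and deletion cannot decrease $m_0$. By (8), $Q(E')\ge y^{-a}A^{-2r}Q(E)$. We recover $E$ from $E'$ by specifying $I$ and a subset of it. Hence (R1) fails with $Q$-probability at most
$$\sum_{r\ge1}2n(2DA^2)^ry^{\delta r+R}\le2ne^{-R}.$$

Now suppose (R4) fails on $X$. Let $Y'$ be the union of those cycles in the decomposition of $Y_1$ that share an edge with $X$. Put $X'=X\cup Y'$ and $B=(X'\cap E)\setminus\gamma$. Since $|B|>R\ge\delta|X|$ and $|B|\ge|Y'|/2$, we have $|B|\ge(\delta|X'|+R)/4$.

Let $E'=E\setminus B$. The set $Y_1\setminus Y'$ avoids $B$, so $m_1(E')\le m_1(E)-w_E(Y')$. Moreover, $E'\subset E$ has no errors in $Y'$. Checking edge by edge gives
$$w_E(Y\triangle Y')\le w_{E'}(Y)+w_E(Y')\quad\text{for every }Y.$$
Thus $m_0(E')\ge m_0(E)-w_E(Y')$, and so $\Delta(E')\le\Delta(E)$. By (8), $Q(E')\ge x^{-|B|}Q(E)$.

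All components of $X'$ but one have at least $L\ge\log_2n$ edges. There are therefore at most $n(48D)^r$ choices of $(X',B)$ with $|X'|=r$. Hence (R4) fails with $Q$-probability at most
$$\sum_{r\ge1}n(48D)^rx^{(\delta r+R)/4}\le ne^{-R}.\qquad∎$$

We next describe how to lower the gap. A non-error of $\gamma$ is *free* if it lies on no weak cycle. Keep $\gamma$ fixed and add free edges to $E$ one at a time, testing freeness in the current configuration. Let $B$ be the set added, and put $E'=E\cup B$.

A cycle meeting $B$ has nonnegative weight for $E'$, as one sees from the last edge added to it. Hence $m_0$ is unchanged. The weight of $Y_1$ falls by $2|B|$, and no set loses more. So $Y_1$ remains optimal, and every optimal set contains $B$.

Let $\Pi(E')$ be the set of errors that lie in every set attaining $m_1(E')$ and on no negative cycle. We have shown that
$$\Delta(E')=\Delta(E)-2|B|,\qquad B\subset\Pi(E')\subset\gamma.\tag{9}$$

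**Lemma 3.** *Put $\Lambda=16Dn^2x^{-2}$. Then $Z\le\Lambda p$, and for every integer $k$,*
$$P(\Delta\le k)\le\Lambda A^{|k|}y^{-k}p.\tag{10}$$

*Proof of Lemma 3.* Let $E\in\mathcal G$ have $\Delta(E)\ge0$. By (R1), $L\le|\gamma|\le2L$. Take edge-disjoint negative cycles attaining $m_0(E)$. Those that share no edge with $\gamma$, together with $\gamma$, form a candidate for $m_1(E)$. Applying Lemma 1(a) to the others gives
$$0\le\Delta(E)\le w_E(\gamma)+O(\delta L).$$
So $\gamma$ has at least $L/2-O(\delta L)$ non-errors. By Lemma 1(a) again, at least $L/4$ of them are free.

If $\Delta(E)\ge2$, adding a free edge multiplies $Q(E)$ by at least $(x/D)z^{-2}=A^2/D$. By (9), any resulting configuration arises in at most $2L$ ways. Double counting gives
$$Q(\mathcal G,\ \Delta\ge2)\le8D/A^2\le1/4.$$
With Lemma 2, this yields $P(\mathcal G,\Delta\le1)\ge Z/2$.

When $E\in\mathcal G$ and $\Delta(E)\in\{0,1\}$, adding one free edge makes the gap negative. Hence $P(\mathcal G,\Delta\in\{0,1\})\le(Dn/x)p$, and
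$$Z\le4Dnp/x.$$
For $k\ge0$, (10) now follows from $P(\Delta\le k)\le z^{-k}Z$.

Suppose next that $\Delta(E)\le-2j$ with $j\ge1$. The witness has at least $|\gamma|/2+j$ errors. It therefore contains at least $|\gamma|/(4j)$ edge-disjoint subpaths with exactly $j$ errors each, and one of them has at most $4j$ edges. Deleting its errors leaves $\Delta\le0$, by (1). Counting these subpaths and their subsets gives
$$P(\Delta\le-2j)\le4n(2D)^{4j}x^jP(\Delta\le0)\le4nA^{2j}x^jZ.$$
The final bound also holds for $j=0$. Taking $j=\lfloor|k|/2\rfloor$ proves (10) for $k<0$. ∎

### B.3. Long Runs Are Unlikely

**Lemma 4.** $P(\Delta\le0,\ (\gamma,E)\text{ is not regular})=O(n^3\Lambda e^{-R})\,p$, *where $\gamma$ is the witness.*

*Proof of Lemma 4.* For any event $\mathcal B$, Lemma 3 gives $P(\Delta\le0,\mathcal B)\le\Lambda p\,Q(\mathcal B)$. By Lemma 2, we may restrict to $\mathcal G$.

Put $\theta=\sqrt\beta$. A subpath $I$ violating (R2) or (R3) has $r>R/\beta$ edges. Fix $r$, choose one such $I$ for each configuration, and set $j=\lceil\theta r\rceil$. Then $R\le j\le2\theta r$.

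*Too few non-errors.* Suppose $I$ violates (R2). Delete any set $B$ of $j$ errors of $I$. There are at least $(r/2j)^j\ge(4\theta)^{-j}$ choices. By (1) and (8), each result $E'$ satisfies $Q(E')\ge A^{-2j}Q(E)$.

We bound the number of pairs $(I,B)$ that can produce a given $E'$. Mark the inner vertices of $I$ that are incident to an error outside $I$. Applying (5) to the edges at the inner vertices shows that at most $8\beta r$ vertices are marked.

Specify the first directed edge of $I$, the positions of the marked vertices, and the next edge at each marked vertex. For small $\theta$, the number of choices is at most
$$2n\,(eD/8\beta)^{8\beta r}\le2n\,2^j.$$
At an unmarked vertex, if $E'$ contains an edge other than the incoming one, the path must follow it. Otherwise we specify the next edge, which happens at most $j+\beta r\le2j$ times. Finally, we specify which non-errors of $I$ belong to $B$. In total there are at most $2n(8D^2)^j$ pairs. This case therefore has $Q$-probability at most
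$$2n(32\theta D^2A^2)^j\le2ne^{-R}.$$

*Too few errors.* Now suppose $\Delta\le0$ and (R2) holds, but $I$ violates (R3). We add $j$ free edges of $I$ one at a time. Conditions (R1) and (R4) are unaffected.

At any stage, consider the weak cycles sharing an edge with $I$. Let $I^+$ be the smallest subpath containing $I$ and all their vertices on $\gamma$. Every edge of $I^+\setminus I$ lies between two vertices of one such cycle. Lemma 1(a), with (R2) outside $I$, gives
$$\beta(|I^+|-r)-2R\le O(\delta|I^+|+R).$$
Thus $|I^+|=O(r)$. By Lemma 1(a), only $O(\beta r)$ non-errors of $I$ fail to be free.

There are consequently at least $r/2$ choices at each stage. We obtain at least $(r/2)^j/j!\ge(4\theta)^{-j}$ different sets $B$. Each result $E'=E\cup B$ satisfies $P(E')\ge(x/D)^jP(E)$ and $\Delta(E')\le-2j$.

To recover $B$, specify the ends $u,v$ of $I$, in at most $4n^2$ ways. Keep the edges of $\Pi(E')$ both of whose ends $a$ satisfy $d(u,a)+d(a,v)\le r$. By (9), this set contains $B$ and lies on $\gamma$. By (R1), it extends at most $\delta r+2R\le3\beta r$ edges beyond either end of $I$. It therefore has at most $j+7\beta r\le2j$ elements, leaving at most $4^j$ choices for $B$.

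By (10), this case has $P$-probability at most
$$4n^2(16\theta D/x)^jP(\Delta\le-2j)\le4n^2\Lambda(16\theta DA^2)^jp\le4n^2\Lambda e^{-R}p.$$
Summing both cases over $r\le n$ completes the proof. ∎

### B.4. Lightest Paths

**Lemma 5.** *Let $(\gamma,E)$ satisfy (R1) and (R4).*

*(a) If (R3) holds on a subpath $I$, the lightest path between its ends stays within distance $O(R/\beta)$ of $I$.*

*(b) If $\gamma$ is a regular $s$–$t$ path, then $(\hat\gamma(E),E)$ is $(C_0\delta,\beta/2,C_0R/\beta)$-regular for an absolute constant $C_0$.*

*Proof of Lemma 5.* Let $J$ be any subpath of $\gamma$, and let $\pi$ be the lightest path between its ends. Let $J'$ be the smallest subpath containing all vertices of $\pi$ on $\gamma$. Put $g=|J'|-|J|$ and $a=|(J\cap E)\setminus\pi|$.

The path $\pi$ visits both ends of $J'$, so (R1) gives
$$|\pi|\ge(1-\delta)(|J|+2g)-3R.$$
It has no more non-errors than $J$, so
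$$|\pi|\le|J|-a+g+\operatorname{off}(\pi).$$
Combining these with (5),
$$a+g+\operatorname{off}(\pi)+\big||\pi|-|J|\big|=O(\delta|J|+R).\tag{11}$$

For (a), apply (11) to each portion $\pi$ of the lightest path between consecutive visits to $I$. Unless this portion is an edge of $I$, we have $a=|J\cap E|\ge\beta|J|-R$. In either case, both $J$ and $\pi$ have $O(R/\beta)$ edges.

For (b), take $I=\gamma$. The preceding argument shows that common vertices of $\gamma$ and $\hat\gamma$ occur every $O(R/\beta)$ edges along each path. Any subpath of $\hat\gamma$ can thus be extended by $O(R/\beta)$ edges to a path $\pi$ as in (11). The lengths of $\pi$ and $J$, their numbers of errors, and their numbers of non-errors all differ by $O(\delta|J|+R)$. This transfers (R1), (R2) and (R3).

Finally, let $X$ be connected. By (R1), its edges on $\gamma$ lie in a subpath $J$ whose ends are common vertices and whose length is $O(|X|+R/\beta)$. By (5) and (11), $X$ has $O(\delta|X|+R)$ errors outside $\hat\gamma$. This gives (R4) with the stated parameters. ∎

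*Proof of Proposition 1.* Apply Lemma 4 with parameters $(\delta/C_0,\,2\beta,\,R_0)$. Choose $R_0=\Theta(\log(n/\varepsilon))$ so that its bound is at most $\varepsilon p/2$. Then apply Lemma 5(b), with $R=C_0R_0/(2\beta)$, and use (1). ∎

### B.5. Scores and Cells

From now on $\delta,\beta,R$ are the parameters of Section 5, and $O(\cdot)$ may depend on $D$. Put $R_1=30R$. Call a pair *semiregular* if it satisfies (R1), (R2) and (R4) with parameters $(\sqrt\delta,\beta,R_1)$. For small $\delta$, every regular pair is semiregular, and Lemmas 1 and 5(a) apply to semiregular pairs.

Choose the integer $\rho\ge R_1$ so that the bounds $O(R_1/\beta)$ in those lemmas are at most $\rho/4$. Let $I^-$ denote $I$ with its first and last $10\rho$ edges removed. It may be empty.

For subpaths of a path $\gamma$ satisfying (R1) with these parameters, the following facts are immediate:

- **(T1)** Subpaths $I,J$ separated by at least $9\rho$ edges have $T(I)\cap T(J)=\emptyset$.
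- **(T2)** If $I\subset\gamma^-$, then $T(I)\subset T^\circ(\gamma)$.
- **(T3)** The set $T^\circ(I)$ contains no edge of $\gamma\setminus I$.

By (T3), if $(\gamma,E)$ is regular and $\gamma$ is a lightest path, every subpath of $\gamma$ is valid. Here we use that deleting errors outside a lightest path keeps it lightest. By (T2), if $\gamma$ is valid, then so is every subpath of $\gamma^-$, and its score is determined by $E[\gamma]$.

**Lemma 6.** *Let $(\Gamma,E)$ be semiregular. Let $I_1,I_2$ be edge-disjoint, possibly empty, subpaths on which (R3) holds. Then*
$$|\Delta_E(\Gamma)-\sigma(I_1)-\sigma(I_2)|\le|\Gamma|-|I_1|-|I_2|+80\rho.$$

*Proof of Lemma 6.* Group the negative cycles of a configuration into *clusters*, joining two cycles when they share an edge. Call the configuration *tame* if any two vertices of a cluster are at distance at most $\rho/4$.

Consider $E$ with neither, one or both of $I_1^-,I_2^-$ flipped. Consider also $E[I_i]$ and $E[I_i]\triangle I_i^-$. Each of these configurations satisfies (R4) along $\Gamma$. Each satisfies (R2) with $5R_1$, since (R3) supplies the non-errors on a flipped part. Any two edges of a cluster are joined by a chain, so Lemma 1(b) shows that all these configurations are tame.

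The quantity $m_0$ is the sum over clusters of the minimum weight of a subset $Y$ of the cluster with $\partial Y=\emptyset$. Share each cluster's minimum equally among its edges, and write $m_0=\sum_ef_e$. Let $V_e$ be the set of edges whose ends are within distance $\rho/4$ of both ends of $e$. Two tame configurations that agree on $V_e$ have the same cluster at $e$, and hence the same $f_e$.

No $V_e$ meets both $I_1^-$ and $I_2^-$. If it meets $I_i^-$, it lies in $T(I_i^-)$, where $E$ and $E[I_i]$ agree by (T2). Using (2) and cancelling terms gives
$$\Delta_E(I_1^-\cup I_2^-)=\Delta_E(I_1^-)+\Delta_E(I_2^-)=\Delta_{E[I_1]}(I_1^-)+\Delta_{E[I_2]}(I_2^-).$$
Now apply (3) to each side. ∎

*Proof of Proposition 2.* Along any fixed path, the scheme samples errors with their true law. If $E\in\mathcal F_1$, every prefix of $\hat\gamma(E)$ is valid. So $h$ is the conditional probability, given the revealed edges, that $E\in\mathcal F_1$ and $\hat\gamma(E)$ extends the particle's path. In particular, $h(\mathrm{root})=P(\mathcal F_1)$.

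Fix a cell $c$ with generation $j$, last vertex $v$ and score $k$. We verify Condition 2 in four steps.

*Step 1: Bounding the future.* Consider a particle with path $\gamma$ in this cell, and an extension $\gamma e$. Suppose $E\in\mathcal F_1$ and $\hat\gamma(E)$ extends $\gamma e$. Let $\gamma'$ be the part of $\hat\gamma(E)$ after its first $j+10\rho$ edges, or the trivial path at $t$ if nothing remains.

The path $\gamma'$ is valid. Lemma 6 and $\Delta\le0$ give $\sigma(\gamma')\le90\rho-k$. By (T1), its validity and score do not depend on the errors in $T(\gamma e)$. Hence each child has $h\le H$, where
$$H=\sum_{\gamma'}P(\gamma'\text{ valid},\ \sigma(\gamma')\le90\rho-k).$$
The sum is over paths ending at $t$ and starting within distance $10\rho$ of $v$. If an extension earns a reward, the trivial path contributes one to $H$.

There are at most $n$ extensions, so it suffices to bound $\mu(c)H$. We have
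$$\mu(c)H\le\sum_{\gamma,\gamma'}P(\gamma\text{ valid},\ \sigma(\gamma)=k)\;P(\gamma'\text{ valid},\ \sigma(\gamma')\le90\rho-k),\tag{12}$$
where $\gamma$ runs from $s$ to $v$. We may assume that both paths satisfy (R1).

*Step 2: Taking a shortcut.* The two paths in (12) may come close to each other, so we cannot simply concatenate them. Let $v'$ be the first vertex of $\gamma'$, and put $\lambda=1+\sqrt\delta$. Choose $u\in\gamma$ and $u'\in\gamma'$ to minimize
$$|\gamma[s,u]|+\lambda\,d(u,u')+|\gamma'[u',t]|.$$
Let $\Gamma$ consist of $\gamma[s,u]$, a shortest path from $u$ to $u'$, and $\gamma'[u',t]$.

By minimality and the triangle inequality, each portion of $\Gamma$ not contained in the first or last piece has length at most $\lambda$ times the distance between its ends. Thus $\Gamma$ is a path and satisfies (R1) with $(\sqrt\delta,R_1)$. Put $r=|\gamma[u,v]|+|\gamma'[v',u']|$. Comparing with the choice $(v,v')$ gives
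$$d(u,u')\le r/\lambda+10\rho.\tag{13}$$

Define the retained and removed pieces by
$$I_1=\gamma[s,u]^-,\quad I_2=\gamma'[u',t]^-,\quad J_1=\gamma[u,v]^-,\quad J_2=\gamma'[v',u']^-.$$
View the two factors in (12) as events for two independent configurations. On these events, $I_1$ and $I_2$ are valid. Lemma 6, applied to $(\gamma,E[\gamma])$ and to $(\gamma',E[\gamma'])$, shows that the four scores sum to at most $C_2\rho$, for an absolute integer constant $C_2$.

By (T1), the neighborhoods of $I_i$ and $J_i$ are disjoint, and so are those of $I_1$ and $I_2$. The $(\gamma,\gamma')$ term of (12) is therefore at most
$$\sum_{|\kappa|\le r}P(S_1+S_2=\kappa)\;P\big(I_1,I_2\text{ valid},\ \sigma(I_1)+\sigma(I_2)\le C_2\rho-\kappa\big).\tag{14}$$
Here $S_1,S_2$ are independent and distributed as $\sigma(J_1),\sigma(J_2)$. The last probability refers to a single configuration.

*Step 3: Joining the retained pieces.* Add to the last event in (14) the requirement that every connected set of at most $R/\delta$ edges has at most $R$ errors outside $T^\circ(I_1)\cup T^\circ(I_2)$. This requirement is independent of that event. It fails with probability at most
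$$2n\big((12D)^{1/\delta}x\big)^R\le1/2.$$
Call the intersection $\mathcal E_\kappa(\gamma,\gamma')$.

On this event, every connected set of at most $R/\delta$ edges has at most $3R$ errors outside $I_1\cup I_2$. This gives (R4) for $\Gamma$ with $(\sqrt\delta,R_1)$. It also shows, as in (5), that each subpath $J$ of $\Gamma\setminus(I_1\cup I_2)$ has at most $15\delta|J|+9R$ errors. Together with the validity of $I_1,I_2$, this gives (R2). So $(\Gamma,E)$ is semiregular, and Lemma 6 yields
$$\Delta(E)\le d(u,u')-\kappa+O(\rho).\tag{15}$$

By Lemma 5(a), the lightest path for $E$ between the ends of $I_i^-$ lies in $T(I_i^-)$. There $E$ agrees with $E[I_i]$. Since $I_i$ is valid, this lightest path is $I_i^-$ itself.

Group the pairs $(\gamma,\gamma')$ according to $u$, $u'$ and the parts of the two paths outside $I_1^-$ and $I_2^-$. For a given $r$ there are at most $n^{O(1)}D^{r+80\rho}$ groups. Within a group, $J_1$, $J_2$ and $d(u,u')$ are fixed. Moreover, the events $\mathcal E_\kappa(\gamma,\gamma')$ are disjoint, because $E$ determines the missing parts of the paths.

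By (15), (10) and (13), the last factor of (14), summed over one group, is at most
$$2\Lambda A^{2r+O(\rho)}\,y^{\kappa-r/\lambda-O(\rho)}\,p.\tag{16}$$

*Step 4: Summing over the removed pieces.* For a path $J$, a set attaining $\Delta_{E[J]}(J)$ contains a path $\pi$ between the ends of $J$. Its remaining edges have weight at least $m_0(E[J])$. Hence
$$\sigma(J)\ge w_{E[J]}(\pi)\ge w_E(\pi).$$
For a single edge, $\mathbb E\,y^{w_E(e)}\le y+x/y=2y$. From a given vertex there are at most $n^2D^\ell$ paths with $\ell$ edges. If the ends of $J$ are at distance $\ell_0$, it follows that
$$\mathbb E\,y^{\sigma(J)}\le2n^2(2Dy)^{\ell_0}.$$
Using (R1) for $J_1$ and $J_2$,
$$\mathbb E\,y^{S_1+S_2}\le4n^4(2D)^r\,y^{(1-\delta)r-O(\rho)}.\tag{17}$$

Combine (12), (14), (16) and (17), and sum over the groups. This gives
$$\mu(c)H\le n^{O(1)}\Lambda\,x^{-O(\rho)}\,p\sum_{r\ge0}\big(2D^2A^2\,y^{\,1-\delta-1/\lambda}\big)^r.$$
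For small $\delta$ we have $1-\delta-1/\lambda\ge\sqrt\delta/2$, so the series is at most two when $x\le x_0$. Finally, $\rho=O_{D,x}(\log(n/\varepsilon))$. Thus $n\mu(c)H\le(n/\varepsilon)^Cp$, which is Condition 2 of Theorem 1. ∎
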